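\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Pf}{\mathbb{P}}
\newcommand{\Ef}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}

\title{\textbf{A short proof of the half-plane limit for high genus triangulations with boundaries}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a uniform triangulation of size $n$ and genus proportional to $n$, with long boundaries of total length $o(n)$. Lions proved that, seen from a uniform boundary edge, it converges locally to a hyperbolic triangulation of the half-plane. We give a short proof of this theorem. It rests on an inequality, obtained by induction on Tutte's equation, which says that moving one unit of perimeter between two long boundaries hardly changes the number of triangulations.

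The proof also allows the root to lie on any prescribed long boundary, as Lions expected, and it recovers the local limit around a uniform edge. It uses neither the Goulden--Jackson recursion nor a classification of Markovian triangulations. The only results we quote concern planar objects.
\end{abstract}

\section{Introduction}

\paragraph{Enumeration of maps.}
Removing the root edge of a triangulation leads to a recursion that goes back to Tutte \cite{Tutte}. It holds in every genus and with any number of boundaries \cite{Krikun}, but it is hard to extract asymptotics from it when the genus grows with the size. Work in that regime has relied instead on the recursion of Goulden and Jackson \cite{GJ}, which counts triangulations without boundary. Here we return to Tutte's recursion and use it to compare numbers of maps term by term.

\paragraph{Random maps in large genus.}
Angel and Schramm \cite{AS} constructed the local limit of uniform planar triangulations. Hyperbolic relatives of this limit were found by Angel and Ray \cite{AR} in the half-plane and by Curien \cite{Curien} in the plane. Budzinski and Louf \cite{BL} showed that the latter are the local limits of triangulations whose genus is proportional to their size. Lions \cite{Lions} then obtained the half-plane models as limits of high genus triangulations with long boundaries, and used this in \cite{Lions2} to determine typical distances in high genus. Our purpose is to simplify the proof of the main theorem of \cite{Lions}.

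\paragraph{Planar and half-planar hyperbolic triangulations.}
Loops and multiple edges are allowed throughout. Let $\lambda_c=(12\sqrt3)^{-1}$. For $\lambda\in(0,\lambda_c]$, define $h\in(0,\frac14]$, $\alpha$ and $(c_k)_{k\ge1}$ by
\begin{equation}\label{parameters}
\lambda=\frac{h}{(1+8h)^{3/2}},\qquad \alpha=\frac1{\sqrt{1+8h}},\qquad c_k=\alpha^{k-1}\sum_{i=0}^{k-1}\binom{2i}{i}h^i .
\end{equation}
Note that $\alpha/\lambda=8+1/h$. The limit objects are a random triangulation $\TT_\lambda$ of the plane, its version $\TT^{(k)}_\lambda$ with a boundary of perimeter $k$, and a random triangulation $\HH_\lambda$ of the half-plane. In the setting with loops they are constructed in \cite{Bplane,Bgeod}. They are planar and one-ended, and their vertex degrees are finite. If $t$ is a planar neighbourhood of the root with a single hole (see Section~\ref{sec_local}), then
\begin{equation}\label{laws}
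\Pf(t\subset\TT_\lambda)=c_q\lambda^{v-q},\quad
\Pf(t\subset\TT^{(k)}_\lambda)=\frac{c_q}{c_k}\lambda^{v+k-q},\quad
\Pf(t\subset\HH_\lambda)=\alpha^{a}\lambda^{v-a}.
\end{equation}
Here $v$ counts the vertices of $t$ that are not on the boundary, and $q$ is the perimeter of the hole. In the half-plane, $a$ is the number of edges lying only on the hole minus the number lying only on the boundary. These are the formulas of \cite{Lions}, where $c_q$ is written $\lambda^qC_q(\lambda)$.

The mean inverse degree of the root vertex $\rho$ of $\TT_\lambda$ is computed in \cite[Section 4.3]{BL}:
\begin{equation}\label{degree}
\Ef\Big[\frac1{\deg\rho}\Big]=d(\lambda):=\frac{h}{(1+8h)\sqrt{1-4h}}\,\log\frac{1+\sqrt{1-4h}}{1-\sqrt{1-4h}},
\end{equation}
and $d$ is an increasing bijection from $(0,\lambda_c]$ onto $(0,\frac16]$. For $\theta\in[0,\frac12)$, we let $\lambda(\theta)$ be the solution of $d(\lambda)=\frac{1-2\theta}6$.

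\paragraph{Uniform triangulations with boundaries.}
Let $\bp=(p_1,\dots,p_\ell)$ be a tuple of positive integers with sum $|\bp|$. We write $\cT_\bp(n,g)$ for the set of maps of genus $g$ with $n+2-2g$ vertices whose faces are triangles, apart from $\ell$ \emph{boundaries} $\partial_1,\dots,\partial_\ell$ of perimeters $p_1,\dots,p_\ell$. The boundaries are simple and vertex-disjoint, and each carries a distinguished edge. A root chosen on a boundary is oriented so as to have the boundary on its right. Let $\tau_\bp(n,g)$ be the cardinality of $\cT_\bp(n,g)$, and let $T_{n,g,\bp}$ be a uniform element of it.

\begin{theorem}\label{thm_boundary}
Let $g_n/n\to\theta\in[0,\frac12)$, and let $\bp^n=(p^n_1,\dots,p^n_{\ell_n})$ satisfy $|\bp^n|=o(n)$. Assume one of the following:
\begin{enumerate}
\item[(a)] $|\bp^n|/\ell_n\to\infty$, and $e^n$ is uniform among the boundary edges of $T_{n,g_n,\bp^n}$;
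\item[(b)] $p^n_1\to\infty$, and $e^n$ is the distinguished edge of $\partial_1$.
\end{enumerate}
Then $(T_{n,g_n,\bp^n},e^n)$ converges in distribution to $\HH_{\lambda(\theta)}$ for the local topology.
\end{theorem}

Case (a) is \cite[Theorem 1.1]{Lions}. Case (b) is stronger and was left open there. We also recover \cite[Theorem 1.2]{Lions}, which contains the main theorem of \cite{BL}.

\begin{theorem}\label{thm_middle}
Let $g_n/n\to\theta\in[0,\frac12)$ and $|\bp^n|=o(n)$. Rooted at a uniform oriented edge, $T_{n,g_n,\bp^n}$ converges locally in distribution to $\TT_{\lambda(\theta)}$. For fixed $k\ge1$, the map $T_{n,g_n,(k,\bp^n)}$ rooted at the distinguished edge of $\partial_1$ converges to $\TT^{(k)}_{\lambda(\theta)}$.
\end{theorem}

\paragraph{Strategy of the proof.}
The probability of seeing a given planar neighbourhood of the root is a ratio of two numbers $\tau$. For Theorem~\ref{thm_boundary} it is therefore enough to show that, when $p_1\to\infty$,
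\begin{equation}\label{two_ratios}
\frac{\tau_\bp(n-1,g)}{\tau_\bp(n,g)}\to\lambda(\theta)
\qquad\text{and}\qquad
\frac{\tau_{(p_1+1,p_2,\dots,p_\ell)}(n,g)}{\tau_\bp(n,g)}\to\alpha .
\end{equation}
The limiting probabilities are then those of $\HH_{\lambda(\theta)}$. They have total mass one, so every other configuration is automatically unlikely. In particular, we never have to study boundaries that touch each other or fold on themselves, which is the hardest part of \cite{Lions}.

The main tool is the \emph{transfer inequality} (Lemma~\ref{transfer}). For all values of the parameters,
\[
\frac{b}{b+1}\,\tau_{(a,b+1,\bq)}(n,g)\le\tau_{(a+1,b,\bq)}(n,g)\le\frac{a+1}{a}\,\tau_{(a,b+1,\bq)}(n,g).
\]
It reduces the second ratio in \eqref{two_ratios} to the same ratio for an extra boundary of large but fixed perimeter. For such a boundary, we show that Tutte's equation reduces to its planar terms. The terms that remove a handle are negligible by the transfer inequality again, and those that cut the map into two large pieces are negligible by a second moment bound. Finally, a monotonicity property of the number of vertices of degree one gives the first ratio in \eqref{two_ratios}.

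We quote three facts: the existence of the limit objects with laws \eqref{laws}, the computation \eqref{degree}, and the planar generating function \eqref{planar_gf}. Everything else is proved below. The appendix is needed only for Theorem~\ref{thm_middle}.

\paragraph{Ideas taken from earlier work.}
To our knowledge the transfer inequality is new, but it has close relatives. Bettinelli \cite{Bettinelli} gives bijections that move a corner between two faces of a planar map. Unfolding our induction amounts to shifting labels along a branch of a peeling exploration, an operation used by Contat \cite{Contat} and, in high genus, in \cite[Section 5.4]{Lions}. Lemma~\ref{leaves} is a version of the device behind Kesten's ratio limit theorem \cite{Kesten,Madras}. Identifying $\lambda$ through the mean inverse degree comes from \cite{Curien,BL}. The first part of Lemma~\ref{ratios} is the bounded ratio lemma of \cite[Lemma 4]{BL} and \cite[Lemma 3.3]{Lions}, with a shorter proof. Its second part uses a surgery from \cite[Lemma 4.1]{Lions}. The appendix borrows from \cite{Lions} the idea of removing many handles at once.

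\tableofcontents

\section{Preliminaries}

\subsection{Definitions}\label{sec_def}

Maps are connected and drawn on orientable surfaces. The condition on the boundaries means that each vertex has at most one corner in a boundary. A vertex with no such corner is \emph{internal}. By Euler's formula, the numbers of edges and triangles of a map in $\cT_\bp(n,g)$ are
\[
E=3n+3\ell-|\bp|,\qquad F=2n+2\ell-|\bp|.
\]
The map made of one edge and two vertices is the element of $\cT_{(2)}(0,0)$. In every other case each edge borders a triangle. Moreover, any two triangles are joined by a \emph{chain}, that is, a sequence of triangles each sharing an edge with the next. This is because the triangle corners around a vertex are consecutive.

The number $\tau_\bp(n,g)$ is symmetric in the $p_i$, and it is $0$ when no such map exists. When $\ell=0$, a map $t$ is counted with weight $1/|\mathrm{Aut}(t)|$, so that marking a uniform oriented edge gives a uniform rooted triangulation. This affects none of the arguments, because all our surgeries act on maps with a marked oriented edge.

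We use three local operations.
\begin{itemize}
\item To \emph{open} an oriented edge $e$, double it, and mark the corner of the new digon at the origin of $e$. The inverse operation \emph{closes} the digon. It is possible whenever the map is not a single edge.
\item To \emph{split} a vertex along two of its corners, replace it by two vertices joined by a new edge, which runs between the faces of these two corners. This is the inverse of contracting an edge.
\item Let $U$ be a piece of map bounded by a loop. To \emph{graft} $U$ on an oriented edge $e$, open $e$, draw a loop in the marked corner, and fill the loop with $U$. The digon becomes a triangle. The inverse operation \emph{prunes} $U$.
\end{itemize}
A \emph{leaf} is a vertex of degree one. Except in the single-edge map, it lies in a folded triangle bounded by a loop, so leaves can be grafted and pruned. The same goes for boundaries of perimeter one.

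Start from a triangulation of genus $g$ with three vertices. Grafting leaves, grafting boundaries at new vertices and gluing triangles to boundary edges shows that $\cT_\bp(n,g)\neq\emptyset$ as soon as $n\ge 2g+|\bp|+1$.

Fix $\theta\in[0,\frac12)$ from now on. A sequence of triples $(n,g,\bp)$ is \emph{admissible} if
\[
n\to\infty,\qquad g/n\to\theta,\qquad |\bp|=o(n).
\]
Then $E\sim3n$ and $F\sim 2n$. We omit the index of the sequence, and $n$ need not run through all integers. Admissibility is preserved if we extract a subsequence, add a boundary of fixed perimeter, or change $n$, $g\ge0$ or a perimeter by $o(n)$. An estimate valid along all admissible sequences can thus be iterated any fixed number of times.

\subsection{Combinatorics}

Let $z_j=\sum_{m\ge0}\tau_{(j)}(m,0)\lambda^{m+1}$ for $j\ge1$. By \cite{Krikun} (see \cite{Bmulti} for this normalisation), each $z_j$ is finite if and only if $\lambda\le\lambda_c$, and in that case
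\begin{equation}\label{planar_gf}
1-x+2\sum_{j\ge1}z_jx^j=(1-\alpha x)\sqrt{1-4h\alpha x}.
\end{equation}
By \eqref{parameters}, the product of the right-hand side with $\sum_k c_kx^k$ is $x$. Hence
\begin{equation}\label{recursion_c}
c_1=1,\qquad c_k=c_{k+1}+2\sum_{i+j=k+1}c_iz_j .
\end{equation}
In sums of this form, $i$ and $j$ are always positive. Since $\binom{2k}kh^k\to0$ for $h\le\frac14$, we also have
\begin{equation}\label{ratio_c}
c_{k+1}/c_k\to\alpha\qquad\text{as }k\to\infty.
\end{equation}

\subsection{Local convergence}\label{sec_local}

As in \cite{Lions}, the ball $B_r$ of a rooted map consists of the edges with an endpoint within distance $r-1$ of the root vertex. Local convergence in distribution is the convergence in distribution of $B_r$ for every $r$.

Let $M$ be one of $\TT_\lambda$, $\TT_\lambda^{(k)}$ and $\HH_\lambda$. A \emph{pattern} is a rooted planar map $t$ whose faces are finitely many triangles, a boundary like that of $M$ (none, of perimeter $k$, or infinite), and one simple face called the \emph{hole}. The faces other than the hole must be connected through edges, and one of them must be incident to the root. In the half-plane case, the hole and the boundary share all but finitely many of their edges. We write $t\subset M$ if $M$ is obtained by filling the hole.

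For a finite rooted triangulation with boundaries $(T,e)$, we write $t\subset(T,e)$ if it is obtained by gluing into the hole a triangulation with boundaries $s$, along the first boundary of $s$. The distinguished edge of that boundary is sent to a fixed edge of the hole, so $s$ is determined by $(T,e)$. In the half-plane case $e$ lies on a long boundary. We then first close up the part of $t$ shared by the hole and the boundary, so that the boundary of $t$ has the right perimeter.

The following criterion is the usual one, going back to \cite{AS}.

\begin{lemma}\label{criterion}
Let $(T_n,e^n)$ be random rooted triangulations with boundaries, with a deterministic number of triangles tending to infinity. If $\Pf(t\subset(T_n,e^n))\to\Pf(t\subset M)$ for every pattern $t$, then $(T_n,e^n)$ converges locally in distribution to $M$.
\end{lemma}

\begin{proof}
Fix $r\ge1$. Consider the triangles with no vertex within distance $r-1$ of the root vertex, and group them into components connected through edges. In $M$, exactly one component is infinite. Replacing it by a hole gives a pattern, the \emph{hull} of $M$. The hole is simple by planarity, since this component and its complement are both connected through edges.

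Let $t$ be a possible value of the hull, and suppose that $t\subset(T_n,e^n)$. No vertex within distance $r-1$ of the root vertex lies on the hole, so $B_r(T_n,e^n)=B_r(t)$. For large $n$, we recover $t$ from $(T_n,e^n)$ by replacing the largest component by a hole. So for any finite set of values $t$ of the hull, the events $\{t\subset(T_n,e^n)\}$ are eventually disjoint. It follows that
\[
\liminf\Pf(B_r(T_n,e^n)=b)\ge\Pf(B_r(M)=b)
\]
for every $b$. The right-hand sides sum to one, which proves the convergence.
\end{proof}

\section{Combinatorial estimates}

For a tuple $\bq$, we write $\bq_I$ for the subtuple indexed by $I$, and $\bq^{-s}$ for $\bq$ with its entry $q_s$ removed. We begin with Tutte's equation (compare \cite[Section 2.3]{Krikun}).

\begin{lemma}\label{lem_tutte}
Let $a\ge1$. Unless $\cT_{(a,\bq)}(n,g)$ consists of the single-edge map,
\begin{align}
\tau_{(a,\bq)}(n,g)={}&\tau_{(a+1,\bq)}(n,g)+\sum_s q_s\,\tau_{(a+q_s+1,\bq^{-s})}(n+1,g)\notag\\
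&+\sum_{i+j=a+1}\tau_{(i,j,\bq)}(n-1,g-1)\notag\\
&+\sum_{i+j=a+1}\ \sum_{\substack{n_1+n_2=n-1\\ g_1+g_2=g}}\ \sum_{I,J}\tau_{(i,\bq_I)}(n_1,g_1)\,\tau_{(j,\bq_J)}(n_2,g_2),\label{tutte}
\end{align}
where $(I,J)$ runs over the pairs of complementary sets of indices of $\bq$.
\end{lemma}

\begin{proof}
Delete the distinguished edge of $\partial_1$. The triangle behind it merges with $\partial_1$ into a face of degree $a+1$, which has one new corner, at the apex $z$ of the triangle. If $z$ was internal, we get the first term. Otherwise $z$ now has two boundary corners, and we cut it into two separate vertices along these corners.

If $z$ was one of the $q_s$ vertices of another boundary, the two faces merge, which gives the second term. If $z$ was one of the $a$ vertices of $\partial_1$, the face is divided into two faces, of degrees $i$ and $j$ with $i+j=a+1$. The map then either loses a handle or falls into two components, which gives the last two terms. Each new boundary is rooted on a remaining side of the triangle, the left one if there is a choice. Every case is reversed by gluing the triangle back, and the values of $n$ are found by counting vertices.
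\end{proof}

Keeping only the first term of \eqref{tutte}, or only the product whose second factor counts the single-edge map, we get
\begin{equation}\label{monotone}
\tau_{(a,\bq)}(n-1,g)\le\tau_{(a+1,\bq)}(n,g)\le\tau_{(a,\bq)}(n,g).
\end{equation}

\begin{lemma}[Transfer inequality]\label{transfer}
For all $a,b\ge1$ and all $n,g,\bq$,
\[
\frac{\tau_{(a,b+1,\bq)}(n,g)}{b+1}\le\frac{\tau_{(a+1,b,\bq)}(n,g)}{b}.
\]
\end{lemma}

\begin{proof}
Fix $b$, and set $x_{\mathbf r}=\tau_{(\mathbf r,b+1)}/(b+1)$ and $y_{\mathbf r}=\tau_{(\mathbf r,b)}/b$. We must show that $x_{(a,\bq)}(n,g)\le y_{(a+1,\bq)}(n,g)$. Both sides count maps with the same number $F$ of triangles. We argue by induction on $F$, for all $a,\bq,n,g$ at once. If $F\le0$, the left-hand side vanishes.

Expand both sides by \eqref{tutte} at the first boundary. The term in which it merges with the last boundary equals $\tau_{(a+b+2,\bq)}(n+1,g)$ on both sides. Every other nonzero term on the left contains exactly one factor $x$, and this factor counts maps with fewer than $F$ triangles. Omitting the arguments, which are the same on both sides, the induction hypothesis gives
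\begin{gather*}
x_{(a+1,\bq)}\le y_{(a+2,\bq)},\qquad
x_{(a+q_s+1,\bq^{-s})}\le y_{(a+q_s+2,\bq^{-s})},\qquad
x_{(i,j,\bq)}\le y_{(i+1,j,\bq)},\\
x_{(i,\bq_I)}\,\tau_{(j,\bq_J)}\le y_{(i+1,\bq_I)}\,\tau_{(j,\bq_J)},\qquad
\tau_{(i,\bq_I)}\,x_{(j,\bq_J)}\le\tau_{(i,\bq_I)}\,y_{(j+1,\bq_J)}.
\end{gather*}
These upper bounds are distinct terms of the expansion of $y_{(a+1,\bq)}(n,g)$, and they occur there with the same coefficients. The remaining terms of that expansion are nonnegative.
\end{proof}

\begin{corollary}\label{handle}
For all $p\ge1$ and all $n,g,\bq$,
\[
\tau_{(1,p,\bq)}(n-1,g-1)\le\frac2p\,\tau_{(p,\bq)}(n,g).
\]
\end{corollary}

\begin{proof}
Iterating Lemma~\ref{transfer} gives $\tau_{(i,j,\bq)}\ge\frac jp\tau_{(1,p,\bq)}$ whenever $i+j=p+1$. Sum over $j$, and keep only the second line of \eqref{tutte} with $a=p$.
\end{proof}

We turn to the dependence on $n$. For given $g$ and $\bp$, let $\mu(n)$ be the expected number of leaves of $T_{n,g,\bp}$.

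\begin{lemma}\label{leaves}
If $n\ge2g+|\bp|+3$, then
\[
\mu(n)=2(E-3)\,\frac{\tau_\bp(n-1,g)}{\tau_\bp(n,g)}\qquad\text{and}\qquad\mu(n)\le\mu(n-1)+1 .
\]
\end{lemma}

\begin{proof}
Grafting a leaf is a bijection from the maps of $\cT_\bp(n-1,g)$ with a marked oriented edge to the maps of $\cT_\bp(n,g)$ with a marked leaf. This gives the formula. It also shows that grafting a leaf on a uniform oriented edge of $T_{n-1,g,\bp}$ produces $T_{n,g,\bp}$ biased by its number $N$ of leaves. Grafting adds at most one leaf, so
\[
\mu(n-1)+1\ge\Ef[N^2]/\Ef[N]\ge\Ef[N]=\mu(n).\qedhere
\]
\end{proof}

\begin{lemma}\label{ratios}
There is $\kappa=\kappa(\theta)>0$ such that the following holds along every admissible sequence.
\begin{enumerate}
\item Eventually $\kappa\le\tau_\bp(n-1,g)/\tau_\bp(n,g)\le1$.
\item The expected number of oriented edges of $T_{n,g,\bp}$ starting on a boundary is $o(n)$, and $\tau_{(1,\bp)}(n,g)\sim6n\,\tau_\bp(n,g)$.
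\end{enumerate}
\end{lemma}

\begin{proof}
1. The upper bound follows from Lemma~\ref{leaves} and $\mu(n)\le n+2$. For the lower bound, let $D=\lceil12/(1-2\theta)\rceil$. A map $t\in\cT_\bp(n,g)$ has $(1-2\theta+o(1))n$ internal vertices, and its degrees sum to $(6+o(1))n$. So at least $(1-2\theta)n/3$ internal vertices have degree at most $D$. Each of them is the origin of an oriented edge $e$ that is not a loop. We bound the number of such pairs $(t,e)$ from above.

If the same triangle lies on both sides of $e$, then $e$ is incident to a leaf. This accounts for at most $2\mu(n)\tau_\bp(n,g)$ pairs. Otherwise, contract $e$ and close the two resulting digons. The origin of $e$ had no boundary corner, so we obtain a map of $\cT_\bp(n-1,g)$. To recover $(t,e)$, we open an oriented edge, open one of the $D$ oriented edges that follow the marked corner clockwise around its vertex, and split this vertex along the two marked corners. This case accounts for at most $2(E-3)D\,\tau_\bp(n-1,g)=D\mu(n)\tau_\bp(n,g)$ pairs. Hence $(D+2)\mu(n)\ge(1-2\theta)n/3$, and Lemma~\ref{leaves} gives the bound.

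2. Suppose that $e$ starts on $\partial_s$. Open $e$, and split its origin along the marked corner and the boundary corner. The digon becomes a triangle, $\partial_s$ gains an edge, and the map gains a vertex. The operation can be undone from the position of the new edge on $\partial_s$, for which there are $p_s$ choices. By \eqref{monotone} and part 1, the number of such pairs $(t,e)$ is at most $|\bp|\,\tau_\bp(n+1,g)=o(n\tau_\bp(n,g))$. Grafting a boundary of perimeter one on $e$ is a bijection from all the other pairs $(t,e)$ onto $\cT_{(1,\bp)}(n,g)$.
\end{proof}

\section{Local limit from a uniform point}

The aim of this section is the following estimate.

\begin{proposition}\label{main_estimate}
Let $\lambda=\lambda(\theta)$. Along every admissible sequence, and for every fixed $k\ge1$,
\[
\frac{\tau_\bp(n-1,g)}{\tau_\bp(n,g)}\to\lambda\qquad\text{and}\qquad\frac{\tau_{(k,\bp)}(n,g)}{6n\,\tau_\bp(n,g)}\to c_k .
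\]
\end{proposition}

\subsection{Planarity and one-endedness}

By \eqref{monotone}, the unwanted terms in the last two lines of \eqref{tutte} are largest when $i=j=1$. They then count maps cut along a loop. We treat non-separating loops first.

\begin{lemma}\label{planarity}
Along every admissible sequence, $\tau_{(1,1,\bp)}(n-1,g-1)=o(n\tau_\bp(n,g))$. Consequently $\tau_\bp(n,g-1)=o(\tau_\bp(n,g))$.
\end{lemma}

\begin{proof}[Proof when $\max_sp_s\to\infty$]
Corollary~\ref{handle}, applied to the longest boundary, gives
\[
\tau_{(1,1,\bp)}(n-1,g-1)\le\frac{2}{\max_sp_s}\,\tau_{(1,\bp)}(n,g).
\]
Both statements now follow from Lemma~\ref{ratios}.
\end{proof}

The general case is in Appendix~\ref{appendix}. For Theorem~\ref{thm_boundary}, one may simply add the condition $\max_sp_s\to\infty$ to the definition of admissibility.

Let $K\ge1$. A separating loop based at an internal vertex is \emph{$K$-heavy} if each of its two sides contains a boundary or more than $K$ triangles.

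\begin{lemma}\label{one_end}
Along every admissible sequence, and for fixed $K$, the expected number of $K$-heavy loops of $T_{n,g,\bp}$ is at most $(6/\sqrt K+o(1))\,n$.
\end{lemma}

\begin{proof}
Call two edges \emph{close} if they are joined by a chain of at most $K+1$ triangles. The number of edges close to a given one is bounded in terms of $K$. A heavy loop with at most $K$ triangles on one side is close to a boundary edge, so there are $O(|\bp|)=o(n)$ of these. Call the other heavy loops \emph{balanced}, and let $X$ be their number.

A \emph{tripod} is a triangle whose three sides are separating loops, with more than $K$ triangles behind each of them. A map has at most $F/K$ tripods. Indeed, the sides of tripods are bridges of the dual graph, and contracting all other dual edges gives a tree in which the tripods have degree three. This tree has at least as many vertices of degree one as there are tripods. These vertices stand for disjoint sets of more than $K$ triangles.

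Let $(e,e')$ be a pair of balanced loops of $t\in\cT_\bp(n,g)$ that are not close. At least $K+2$ triangles lie between them. Let $U$ be the side of $e$ that does not contain $e'$. Prune $U$, and graft it on $e'$ with either orientation. Both loops are based at internal vertices, so the new map belongs to $\cT_\bp(n,g)$. The triangle created by the graft is bounded by $U$ and by two copies of $e'$, so it is a tripod.

To recover $(t,e,e')$, it suffices to know this tripod, its side that bounds $U$, and the oriented edge on which $U$ must be grafted back. There are at most $(F/K)\cdot3\cdot2E$ choices. Since a map has $O(n)$ close pairs,
\[
\Ef[X]^2\le\Ef[X^2]\le\frac{6EF}K+O(n)=\Big(\frac{36}K+o(1)\Big)n^2 .\qedhere
\]
\end{proof}

\begin{corollary}\label{planar_tutte}
Fix $k,A\ge1$. Along every admissible sequence,
\begin{equation}\label{approx}
\tau_{(k,\bp)}(n,g)=\tau_{(k+1,\bp)}(n,g)+2\sum_{i+j=k+1}\sum_{m=0}^A\tau_{(j)}(m,0)\,\tau_{(i,\bp)}(n-1-m,g)+R,
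\end{equation}
where $0\le R\le(12k/\sqrt A+o(1))\,n\tau_\bp(n,g)$.
\end{corollary}

\begin{proof}
Apply \eqref{tutte} with $a=k$ and $\bq=\bp$, and let $R$ be the sum of the terms that are not displayed in \eqref{approx}. By \eqref{monotone}, the terms that merge two boundaries or remove a handle add up to at most
\[
|\bp|\,\tau_\bp(n+1,g)+k\,\tau_{(1,1,\bp)}(n-1,g-1).
\]
This is $o(n\tau_\bp(n,g))$ by Lemmas~\ref{ratios} and~\ref{planarity}.

By \eqref{monotone} again, the products in $R$ add up to at most $k$ times the corresponding sum with $i=j=1$. Call a factor \emph{light} if it is of the form $\tau_{(1)}(m,g')$ with $m\le A$. The products with a light factor of genus $0$ are not in $R$. Those with a light factor of genus $g'\ge1$ are bounded in number, and each is $O(n\tau_\bp(n,g-g'))=o(n\tau_\bp(n,g))$ by Lemmas~\ref{ratios} and~\ref{planarity}. In the products with no light factor, glue the two maps along their first boundaries. This shows that their sum counts the maps of $\cT_\bp(n,g)$ with an oriented $(2A+1)$-heavy loop, and Lemma~\ref{one_end} applies.
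\end{proof}

\subsection{Identification of the limit}

\begin{proof}[Proof of Proposition~\ref{main_estimate}]
Call an admissible sequence \emph{$\lambda$-regular} if
\[
\tau_\bp(n-j,g)/\tau_\bp(n,g)\to\lambda^j\qquad\text{for every }j\ge0 .
\]
Here $\lambda>0$ by Lemma~\ref{ratios}. The property is preserved when $n$ is replaced by $n-1$.

\medskip\noindent
\textbf{Step 1: the second limit holds along $\lambda$-regular sequences, with $c_k=c_k(\lambda)$.}
For $k=1$ this is Lemma~\ref{ratios}. Divide \eqref{approx} by $6n\tau_\bp(n,g)$. Taking $k=1$ gives $2\sum_{m\le A}\tau_{(1)}(m,0)\lambda^{m+1}\le1$ for all $A$, so $\lambda\le\lambda_c$.

Suppose that the claim holds up to $k$ for all $\lambda$-regular sequences. Then every limit point of $\tau_{(k+1,\bp)}(n,g)/(6n\tau_\bp(n,g))$ is within $2k/\sqrt A$ of
\[
c_k-2\sum_{i+j=k+1}c_i\sum_{m=0}^A\tau_{(j)}(m,0)\lambda^{m+1}.
\]
By \eqref{recursion_c}, this tends to $c_{k+1}$ as $A\to\infty$.

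\medskip\noindent
\textbf{Step 2: a $\lambda$-regular sequence has $\lambda=\lambda(\theta)$.}
Let $e$ be a uniform oriented edge. If $t$ is a pattern with no boundary, $v$ vertices and a hole of perimeter $q$, then Step 1 gives
\[
\Pf\big(t\subset(T_{n,g,\bp},e)\big)=\frac{\tau_{(q,\bp)}(n-v+q,g)}{2E\,\tau_\bp(n,g)}\to c_q\lambda^{v-q}.
\]
By Lemma~\ref{criterion}, $(T_{n,g,\bp},e)$ converges locally to $\TT_\lambda$. The inverse degree of the root vertex is a bounded function of $B_1$, and its mean is $(n+2-2g)/(2E)\to(1-2\theta)/6$. By \eqref{degree}, we get $\lambda=\lambda(\theta)$.

\medskip\noindent
\textbf{Step 3: every admissible sequence is $\lambda(\theta)$-regular.}
We squeeze it between two regular ones. Let $w=\lfloor n^{1/4}\rfloor$. Keep $g$ and $\bp$ fixed, and let the size $m$ vary in $[n-w^2,n+w^2]$. By Lemma~\ref{leaves}, the function $m\mapsto m-\mu(m)$ is nondecreasing on this interval, with values in $[-2,2n]$.

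Cut each half of the interval into $w$ blocks of length $w$. In each half, there is a block on which the function increases by at most $(2n+2)/w$. Let $m^-\le n\le m^+$ be the right endpoints of these two blocks. Then
\[
|\mu(m^\pm-j)-\mu(m^\pm)|\le w+\frac{2n+2}w=o(n)\qquad\text{for }0\le j\le w .
\]
The ratio $\mu(m^\pm)/(6n)$ is bounded. Along any subsequence on which it has a limit $\lambda$, the formula of Lemma~\ref{leaves} shows that $(m^\pm,g,\bp)$ is $\lambda$-regular. By Step 2, it follows that $\mu(m^\pm)/(6n)\to\lambda(\theta)$. By monotonicity,
\[
\mu(m^+)-w^2\le\mu(n)\le\mu(m^-)+w^2,
\]
so $\mu(n)/(6n)\to\lambda(\theta)$. This is the first limit of the proposition, for every admissible sequence. Iterating it shows that every admissible sequence is $\lambda(\theta)$-regular, and Step 1 gives the second limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_middle}]
The first statement follows from Steps 2 and 3. For the second, let $t$ be a pattern with a boundary of perimeter $k$, with $v$ other vertices and with a hole of perimeter $q$. By Proposition~\ref{main_estimate}, it occurs with probability
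\[
\frac{\tau_{(q,\bp)}(n-v-k+q,g)}{\tau_{(k,\bp)}(n,g)}\to\frac{c_q}{c_k}\lambda(\theta)^{v+k-q},
\]
and Lemma~\ref{criterion} applies.
\end{proof}

\section{Local limit from the boundaries}

From now on $\lambda=\lambda(\theta)$, and $\alpha$ and $c_k$ are given by \eqref{parameters}.

\begin{proposition}\label{perimeter_ratio}
Along every admissible sequence $(n,g,(p,\bq))$ with $p\to\infty$,
\[
\frac{\tau_{(p+1,\bq)}(n,g)}{\tau_{(p,\bq)}(n,g)}\to\alpha .
\]
\end{proposition}

\begin{proof}
Fix $k\ge1$. Lemma~\ref{transfer}, with $(a,b)=(p,k)$ and then with $(a,b)=(k,p)$, gives
\[
\frac k{k+1}\le\frac{\tau_{(k,p+1,\bq)}(n,g)}{\tau_{(k+1,p,\bq)}(n,g)}\le\frac{p+1}p .
\]
By Proposition~\ref{main_estimate}, the numerator in the middle is asymptotic to $6nc_k\tau_{(p+1,\bq)}(n,g)$ and the denominator to $6nc_{k+1}\tau_{(p,\bq)}(n,g)$. So every limit point of the ratio in the statement lies between $\frac k{k+1}\cdot\frac{c_{k+1}}{c_k}$ and $\frac{c_{k+1}}{c_k}$. Let $k\to\infty$ and use \eqref{ratio_c}.
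\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_boundary}]
Consider case (b), and write $\bp^n=(p,\bq)$ and $g=g_n$. Let $t$ be a half-plane pattern, with $a\in\mathbb Z$ and $v$ as in \eqref{laws}. Once its boundary is closed up to perimeter $p$, it has $p+v$ vertices, of which $p+a$ lie on the hole. The maps that can fill the hole are therefore the elements of $\cT_{(p+a,\bq)}(n-v+a,g)$. By Propositions~\ref{main_estimate} and~\ref{perimeter_ratio},
\[
\Pf\big(t\subset(T_{n,g_n,\bp^n},e^n)\big)=\frac{\tau_{(p+a,\bq)}(n-v+a,g)}{\tau_{(p,\bq)}(n,g)}\to\alpha^a\lambda^{v-a}=\Pf(t\subset\HH_\lambda).
\]
Lemma~\ref{criterion} gives the result.

In case (a), let $L_n=(|\bp^n|/\ell_n)^{1/2}$, which tends to infinity. The probability that $e^n$ lies on a boundary shorter than $L_n$ is at most $\ell_nL_n/|\bp^n|=1/L_n$. Given that $e^n$ lies on $\partial_i$, the rooted map has the same law as if it were rooted at the distinguished edge of $\partial_i$. Case (b) applies to every sequence of indices $i_n$ with $p^n_{i_n}\ge L_n$, so its conclusion holds uniformly over these indices. Averaging over $i$ ends the proof.
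\end{proof}

\appendix
\section{Planarity without a long boundary}\label{appendix}

\begin{proof}[Proof of Lemma~\ref{planarity} in general]
We use Lemma~\ref{one_end}, whose proof does not depend on Lemma~\ref{planarity}. Let $L(t)$ be the number of oriented non-separating loops of $t$ based at internal vertices, and let $\nu_\bp(n,g)=\Ef[L(T_{n,g,\bp})]$. Cutting along such a loop shows that
\[
\nu_\bp(n,g)=\frac{\tau_{(1,1,\bp)}(n-1,g-1)}{\tau_\bp(n,g)} .
\]
We must prove that $\nu_\bp(n,g)=o(n)$.

Suppose that $g\ge1$. Let $S=T_{n-1,g-1,(1,1,\bp)}$, and glue its first two boundaries to get $\widehat S$. The law of $\widehat S$ is that of $T_{n,g,\bp}$ biased by $L$, so $\Ef[L(\widehat S)]\ge\nu_\bp(n,g)$. A loop counted by $L(\widehat S)$ comes from an edge of $S$ that is counted by $L(S)$, or touches a boundary, or is a loop at an internal vertex separating the first two boundaries. Loops of the last kind are $K$-heavy for every $K$. By Lemmas~\ref{ratios} and~\ref{one_end},
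\begin{equation}\label{nu}
\nu_\bp(n,g)\le\nu_{(1,1,\bp)}(n-1,g-1)+o(n).
\end{equation}

Assume now that $\nu_\bp(n,g)\ge2\varepsilon n$ along a subsequence, with $\varepsilon>0$. Fix $j,k\ge1$, and write $1^j$ for $j$ entries equal to $1$. Iterating \eqref{nu} shows that eventually $g\ge j$ and
\[
\tau_{(1^{2j},\bp)}(n-j,g-j)\ge(\varepsilon n)^j\,\tau_\bp(n,g).
\]
By \eqref{monotone} and Lemma~\ref{ratios}, adding a boundary of perimeter $k$ eventually multiplies the number of maps by a factor between $\kappa^kn$ and $7n$. Applying Corollary~\ref{handle} to this new boundary $j$ times, we get
\begin{align*}
\kappa^kn\,(\varepsilon n)^j\,\tau_\bp(n,g)&\le\tau_{(k,1^{2j},\bp)}(n-j,g-j)\\
&\le(2/k)^j\,\tau_{(k,1^j,\bp)}(n,g)\le(2/k)^j(7n)^{j+1}\tau_\bp(n,g).
\end{align*}
Thus $\kappa^k\varepsilon^j\le7(14/k)^j$ for all $j$ and $k$. Letting $j\to\infty$ gives $\varepsilon\le14/k$ for every $k$, a contradiction.
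\end{proof}

\end{document}
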